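\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathcal{I}}
\newcommand{\Exc}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title[Phase transitions for progression-free sets]
{First order phase transitions for progression-free random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenssen, Perkins, Potukuchi, and Simkin conjectured that the probability that a random subset of $[N]$ of density $cN^{-1/(k-1)}$ contains no $k$-term arithmetic progression has a rate function which is analytic in $c$. We prove that the rate function exists for every $k\ge3$, and that the conjecture is false for every sufficiently large $k$: the rate function has a corner, at which the size of the conditioned set jumps. In cyclic groups of prime order and in $\F_q^n$ we find a first order transition for every $k\ge3$. For three-term progressions in $\F_q^n$ we show that there are infinitely many phase transitions. The proofs adapt an entropy barrier found by Chin for lower tails in random graphs.
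\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge3$ be fixed, and call a set $\{x,x+d,\dots,x+(k-1)d\}$ with $k$ distinct elements a \emph{$k$-AP}. Given a set $X$ of $N$ elements of an abelian group, let $X_p$ contain each element of $X$ independently with probability $p$. We study the probability that $X_p$ contains no $k$-AP, above all for $X=[N]=\{1,\dots,N\}$.

For $p\ll N^{-1/(k-1)}$, Janson's inequality \cite{JLR} shows that the logarithm of this probability is asymptotic to minus the expected number of $k$-APs. For $p\gg N^{-1/(k-1)}$, the container method \cite{BMS,ST} shows that it is asymptotic to $N\log(1-p)$. The critical regime between the two is described by
\begin{equation}\label{eq:phi}
 \phi_X(c):=N^{-\frac{k-2}{k-1}}\log\Pr\bigl(X_p\text{ contains no $k$-AP}\bigr),
 \qquad p=cN^{-\frac1{k-1}}.
\end{equation}
A \emph{phase transition} is a point at which the limit of $\phi_X$ is not analytic. It is of \emph{first order} if the one-sided derivatives there differ.

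Jenssen, Perkins, Potukuchi, and Simkin \cite{JPPSbp} computed the limit of $\phi_{[N]}(c)$ for small $c$. They proved that the analogous problem of avoiding a strictly $2$-balanced nonbipartite graph has a phase transition, which is forced by the dense extremal graphs. By Szemer\'edi's theorem there are no dense $k$-AP-free sets, and for this reason they predicted the opposite behavior for progressions.

\begin{conjecture}[{\cite[Conjecture 1]{JPPSbp}}]\label{conj}
For every $k\ge3$, the limit $\lim_{N\to\infty}\phi_{[N]}(c)$ exists and is an analytic function of $c\in(0,\infty)$.
\end{conjecture}

Their conjecture has a second half, on even cycles in random graphs, which was proved by Kwan and Pham \cite{KP}. For progressions, even the existence of the limit is left as an open problem in the later paper \cite{JPPSrs}.

In this paper we show that the limit always exists, and we disprove Conjecture~\ref{conj} for all large $k$. Our starting point is an idea of Chin \cite{Chin}. He showed that a Sidorenko-type inequality which holds only \emph{near the constants} prevents a minimizer of the lower tail problem for graphs from leaving the constants continuously. This yields a corner without any description of the phase that lies beyond it. The last feature is essential for us, since little is known about the sets of a given density that have the fewest progressions.

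\subsection{Results}

Let $\mathbf A$ denote $X_p$ conditioned on containing no $k$-AP, with $p$ as in \eqref{eq:phi}.

\begin{theorem}\label{thm:limit}
For every $k\ge3$ and $c>0$ the limit $\phi(c):=\lim_{N\to\infty}\phi_{[N]}(c)$ exists. The function $\phi$ has one-sided derivatives $\phi'_\pm$ everywhere, and they agree outside a countable set. Wherever they agree, $|\mathbf A|/(Np)\to1+\phi'(c)$ in probability.
\end{theorem}

\begin{theorem}\label{thm:corner}
There is $k_0$ such that for every $k\ge k_0$ there is $c_k$ with $|c_k-1|\le k^{-1/100}$ and
\[
 \phi'_+(c_k)-\phi'_-(c_k)\ \ge\ \frac1{k\log^2k}.
\]
In particular, Conjecture~\ref{conj} is false for every $k\ge k_0$.
\end{theorem}

Together the two theorems say that the size of the conditioned set jumps upward as $c$ passes $c_k$. Our $k_0$ is large, and we do not decide whether $\phi$ is analytic for small $k$, such as $k=3$. The obstacle is the boundary of $[N]$. In groups there is no boundary, and we can treat every $k$.

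We consider the cyclic groups $\Z_N$ with $N\ge2k$ prime, and the spaces $\F_q^n$ with $q\ge k$ a fixed prime. Let $a$ be the number of pairs $(x,d)$ that describe a given $k$-AP. Thus $a=2$ for $\Z_N$, while for $\F_q^n$ it is the number of affine bijections of $\F_q$ that preserve $\{0,\dots,k-1\}$. Put $h(t):=t\log t-t+1$ and
\[
 \phi_0(c):=-c\min_{t\ge0}\bigl\{h(t)+c^{k-1}t^k/a\bigr\}.
\]
This analytic function is the rate obtained by thinning $X_p$ uniformly. We will see that $\phi_{\F_q^n}$ converges pointwise as $n\to\infty$, and that every sequence of primes $N\to\infty$ has a subsequence along which $\phi_{\Z_N}$ does.

\begin{theorem}\label{thm:groups}
Let $k\ge3$. Let $\phi$ be the limit of $\phi_{\F_q^n}$, or any subsequential limit of $\phi_{\Z_N}$. There is $c_*\in(0,\infty)$ such that $\phi=\phi_0$ on $(0,c_*]$ and $\phi>\phi_0$ on $(c_*,\infty)$, and moreover $\phi'_+(c_*)>\phi'_-(c_*)$.
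\end{theorem}

Triangle-freeness in a random graph has exactly one phase transition \cite{KP}. Three-term progressions in vector spaces behave very differently.

\begin{theorem}\label{thm:cascade}
Let $k=3$ and let $q$ be an odd prime. The set of points at which $\lim_n\phi_{\F_q^n}$ is not analytic is unbounded. In particular, the probability that a random subset of $\F_3^n$ is a cap set undergoes infinitely many phase transitions.
\end{theorem}

\subsection{Related work}

\subsubsection*{Subgraph counts}
Zhao \cite{Zhao} studied the variational problem for lower tails in sparse random graphs. Chin \cite{Chin} proved that for every nonbipartite graph the constant phase ends at a single threshold, in a first order transition, and Huang and Li \cite{HL} located this threshold for triangles. In the critical regime, transitions for $H$-freeness were found in \cite{JPPStri,JPPSbp} by continuing an explicit formula analytically until it violates a lower bound. That argument is not available for $[N]$, where the optimizer for small $c$ is a nonconstant profile that is known only implicitly.

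\subsubsection*{Progressions in the critical regime}
The formula of \cite{JPPSbp} holds below a tree uniqueness threshold. For general $c$, the papers \cite{JPPSrs} and \cite{KP} independently reduced $\phi_X(c)$ to an optimization over functions on $X$. This reduction is our only substantial probabilistic input. We know of no earlier result on the limit of this optimization for general $c$, or on its singularities.

\subsubsection*{Additive combinatorics}
Croot \cite{Croot} proved that the least density of $3$-APs in a subset of $\Z_N$ of given density converges along the primes, and Candela and Sisask \cite{CS} extended this to longer progressions. Theorem~\ref{thm:limit} follows their strategy of moving a structured approximation from one scale to another, here by means of the regularity lemma of Green and Tao \cite{GT}.

Theorem~\ref{thm:corner} also needs a set of density close to $1$ with very few $k$-APs. Such sets play a role in the work of Fox and Hunter \cite{FH} on van der Waerden numbers. Ours is built from Behrend's squared norm \cite{Behrend}. We recall the device of multiplying by a common multiple of all small denominators, before taking the norm, from the preprint \cite{OpenAI}. The construction is only a tool here; we prove what we need and do not optimize it.

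\subsection{Proof overview}

\subsubsection*{The barrier}
The rate function is governed by the minimum of $\Ent(f)+\lambda\Lambda(f)$, where $\Ent$ is an entropy cost and $\Lambda$ counts progressions weighted by $f$. Suppose that $f$ has mean $m$ and variance $\sigma^2$. In a group, any two terms of a random progression are independent, so $f$ saves only $O(\sigma^3)$ in $\Lambda$ over the constant $m$, while it pays at least $\sigma^2/2$ in entropy. Hence a minimizer is either constant or far from constant. Dilating $f$, as in \cite{Zhao,Chin}, converts this gap into a jump of the mean, and the mean determines $\phi'$. This is Chin's argument, and it gives Theorem~\ref{thm:groups}.

On $[N]$ the cubic inequality is false, because different integers lie in different numbers of progressions. We replace it by a multiplicative inequality, proved with the large sieve: if $m\ge1/2$ and $\sigma^2\le2/(k\log^2k)$, then $\Lambda(f)\ge k^{-3}m^k$. A constant can make up the factor $k^{-3}$ very cheaply when $m$ is close to $1$. So as long as the minimum is small, there is a whole range of distances from the constants at which no minimizer lies. Our dense set keeps the minimum small until the minimizer has been forced across this range.

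\subsubsection*{Infinitely many transitions}
Over $\F_q^n$, a relative version of the same comparison shows that the minimum is attained in a dimension bounded in terms of $c$. No single dimension works for all $c$. This alone does not give a singularity, since two different branches of minimizers might have the same analytic cost. We use Ax's transcendence theorem \cite{Ax} to show that such a coincidence cannot force the dimension to grow.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the variational problem, and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}. The barriers are established in Section~\ref{sec:barrier} and applied in Section~\ref{sec:corner} to prove Theorems~\ref{thm:corner} and~\ref{thm:groups}. Section~\ref{sec:cascade} proves Theorem~\ref{thm:cascade}.

\subsection{Notation}

From now on $X$ is $[N]$, $\Z_N$, or $\F_q^n$, and $N=|X|$. For $f\colon X\to\R$ we write $\E f$ for the average of $f$, and we put $\|f\|_2:=(\E f^2)^{1/2}$ and $\sigma(f):=\|f-\E f\|_2$. For $\xi$ in $\R$ or in $\T=\R/\Z$, we write $\|\xi\|$ for the distance to the nearest integer, $\{\xi\}$ for the fractional part, and $e(\xi):=e^{2\pi i\xi}$. Limits in $N$ are taken with $k$ fixed, and $0\log0:=0$.

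\section{Preliminaries}\label{sec:prelim}

\subsection{The finite variational problem}

For $f\colon X\to[0,\infty)$ put
\[
 \Ent(f):=\E\,h(f),\qquad
 \Lambda(f):=\frac1{N^2}\sum_{(x,d)}\ \prod_{i=0}^{k-1}f(x+id).
\]
In a group the sum is over all of $X^2$. In $[N]$ it is over $x,d\ge1$ with $x+(k-1)d\le N$, and in this case we set $a:=1$. For $\lambda>0$ define
\[
 \cF_\lambda(f):=\Ent(f)+\lambda\Lambda(f),\qquad
 \Phi_X(\lambda):=\min_{f\ge0}\cF_\lambda(f).
\]
If $f$ exceeds $1$ somewhere, then replacing it by $\min\{f,1\}$ lowers $\cF_\lambda$. So minimizers exist and take values in $[0,1]$. It follows that $\Phi_X$ is concave, nondecreasing, and $1$-Lipschitz, with $0\le\Phi_X(\lambda)\le\min\{1,\lambda\}$.

\begin{theorem}[{\cite[Theorem 1.4]{JPPSrs}; see also \cite{KP}}]\label{thm:bethe}
Consider a sequence of $k$-uniform hypergraphs $(V,E)$ with maximum degree $\Delta\to\infty$. Suppose that, uniformly, any $\ell$ vertices with $2\le\ell\le k-1$ lie in $o(\Delta^{(k-\ell)/(k-1)})$ edges, and that for any vertices $u\ne v$ there are $o(\Delta)$ sets $S$ of size $k-1$ with $S\cup\{u\},S\cup\{v\}\in E$. If $p=\Theta(\Delta^{-1/(k-1)})$, then
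\[
 \log\Pr(V_p\text{ contains no edge})
 =-\min_{z\in[0,1]^V}\Bigl\{\sum_{v\in V}p\,h(z_v/p)+\sum_{S\in E}\prod_{v\in S}z_v\Bigr\}+o(|V|p).
\]
\end{theorem}

The hypergraph of $k$-APs in $X$ has $\Delta=\Theta(N)$, and any two points lie in $O(1)$ edges. If $S\cup\{u\}$ and $S\cup\{v\}$ are edges and $y,y'\in S$ are distinct, then $u=y+\alpha(y'-y)$ and $v=y+\beta(y'-y)$ for distinct scalars $\alpha,\beta$ from a set of bounded size. Hence there are $O(1)$ choices of $S$. Theorem~\ref{thm:bethe} therefore applies, and substituting $z=pf$ gives
\begin{equation}\label{eq:reduction}
 \phi_X(c)=-c\,\Phi_X(c^{k-1}/a)+o(1).
\end{equation}
The terms with $d=0$ in a group are absorbed in the error.

Composing with a projection shows that $\Phi_{\F_q^n}$ is nonincreasing in $n$, so it converges. The functions $\Phi_{\Z_N}$ have convergent subsequences by the Arzel\`a--Ascoli theorem. This justifies the claims made before Theorem~\ref{thm:groups}.

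\subsection{Dilation and the derivative of the rate function}

We measure the distance of $f$ from the constants by its \emph{excess entropy} $\Exc(f):=\Ent(f)-h(\E f)$. Since $h''\ge1$ on $(0,1]$,
\begin{equation}\label{eq:convex}
 \Exc(f)\ge\tfrac12\sigma(f)^2\qquad\text{for }f\colon X\to[0,1].
\end{equation}
Let
\[
 \psi(t):=t+\tfrac{k-1}k\,t\log(1/t),\qquad\text{so that}\qquad
 \psi'(t)=\tfrac1k+\tfrac{k-1}k\log(1/t).
\]
This function is increasing and concave on $[0,1]$. The next lemma records that a minimizer is stationary under the dilations $f\mapsto sf$. Equivalent identities appear in \cite[Section 2]{JPPSrs}.

\begin{lemma}\label{lem:dilation}
Every minimizer $f$ of $\cF_\lambda$ satisfies $e^{-k\lambda}\le f\le1$ and
\begin{align}
 \log f(x)&=-\lambda N\,\frac{\partial\Lambda}{\partial f(x)}(f)\qquad(x\in X),\label{eq:EL}\\
 \E f&=1-\Phi_X(\lambda)-(k-1)\lambda\Lambda(f),\label{eq:mean}\\
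 \psi(\E f)&=1-\Phi_X(\lambda)+\tfrac{k-1}k\,\Exc(f).\label{eq:master}
\end{align}
\end{lemma}

\begin{proof}
Since $h'(t)=\log t\to-\infty$ as $t\downarrow0$, a minimizer is positive. So the gradient of $\cF_\lambda$ vanishes at $f$, which is \eqref{eq:EL}. The right side of \eqref{eq:EL} is at least $-k\lambda$. Multiplying \eqref{eq:EL} by $f(x)$ and averaging gives $\E[f\log f]=-k\lambda\Lambda(f)$, as $\Lambda$ is homogeneous of degree $k$. Now
\[
 \Phi_X(\lambda)=\E[f\log f]-\E f+1+\lambda\Lambda(f).
\]
Eliminating $\E[f\log f]$ gives \eqref{eq:mean}. Eliminating $\Lambda(f)$ gives \eqref{eq:master}, because $\Exc(f)=\E[f\log f]-\E f\log\E f$.
\end{proof}

\begin{lemma}\label{lem:derivative}
Suppose that $\Phi_X\to\Phi$ pointwise along a sequence from one of our three families, with $N\to\infty$. Put $\phi(c):=-c\,\Phi(c^{k-1}/a)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
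\item We have $\phi_X\to\phi$ pointwise. The function $\phi$ is locally Lipschitz, has one-sided derivatives everywhere, and is differentiable outside a countable set. Moreover $\phi'(c')\to\phi'_\pm(c)$ as $c'\to c^\pm$ through points of differentiability.
\item Suppose that $\phi$ is differentiable at $c$, and let $f_X$ minimize $\cF_\lambda$ on $X$ for $\lambda=c^{k-1}/a$. Then $\E f_X\to1+\phi'(c)$, and $|\mathbf A|/(Np)\to1+\phi'(c)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:reduction} and the concavity of $\Phi$. For (ii), note that $\Phi_X(\lambda')\le\Phi_X(\lambda)+(\lambda'-\lambda)\Lambda(f_X)$ for all $\lambda'>0$. So every limit point of $\Lambda(f_X)$ is a supergradient of $\Phi$ at $\lambda$, and hence equals $\Phi'(\lambda)$. By \eqref{eq:mean},
\[
 \E f_X\to1-\Phi(\lambda)-(k-1)\lambda\Phi'(\lambda)=1+\phi'(c).
\]
Finally, let $p'=c'N^{-1/(k-1)}$ and $z=\frac{p'(1-p)}{p(1-p')}$, so that $z\to c'/c$. Then
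\[
 \E\bigl[z^{|\mathbf A|}\bigr]
 =\frac{\Pr(X_{p'}\text{ contains no $k$-AP})}{\Pr(X_p\text{ contains no $k$-AP})}\Bigl(\frac{1-p}{1-p'}\Bigr)^N,
\]
and the logarithm of this is $\frac{Np}c\bigl(\phi(c')-\phi(c)+c'-c+o(1)\bigr)$. Markov's inequality, with $c'$ close to $c$ on either side, gives the convergence in probability.
\end{proof}

\section{The limit over the integers}\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}, using the terminology of \cite{GT}. A \emph{virtual nilsequence} of complexity at most $M$ at scale $N$ is a function
\begin{equation}\label{eq:virtual}
 u_N(y)=F\bigl(g(y)\Gamma,\ y\bmod r,\ y/N\bigr),\qquad y\in[N].
\end{equation}
Here $G/\Gamma$ is a filtered nilmanifold of degree at most $k-2$ and complexity at most $M$, the map $g\colon\Z\to G$ is a polynomial sequence, $r\le M$, and $F$ has Lipschitz norm at most $M$. The sequence $g$ is \emph{$(A,N)$-irrational} if, for each $i\ge1$, its $i$th Taylor coefficient $g_i$ satisfies $\|\xi(g_i)\|\ge A/N^i$ for every nontrivial $i$-horizontal character $\xi$ of complexity at most $A$. All that we use about this condition is that it remains true when $N$ is increased.

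\begin{theorem}[\cite{GT,GTZ}]\label{thm:GT}
Write $\|\cdot\|_U$ for the Gowers $U^{k-1}[N]$ norm.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For every $\varepsilon>0$ and every growth function $A(\cdot)$ there is $M_0$ such that every $f\colon[N]\to[0,1]$ can be written as $u_N+f_1+f_2$, where for some $M\le M_0$ the following hold. The function $u_N$ is as in \eqref{eq:virtual}, the sequence $g$ is $(A(M),N)$-irrational, $\|f_1\|_2\le\varepsilon$, $\|f_2\|_U\le1/A(M)$, and both $u_N$ and $u_N+f_1$ take values in $[0,1]$.
\item Let $(L_1,\dots,L_t)$ be the single form $x$ on $\Z^\ell$ with $\ell=1$, or the forms $x+id$, $0\le i<k$, on $\Z^\ell$ with $\ell=2$. Let $G/\Gamma$ be as above, and let $g$ be $(A,N)$-irrational. If $H$ has Lipschitz norm at most $M$ on $(G/\Gamma)^t$, the set $P\subseteq[-N,N]^\ell$ is convex, and $C$ is a coset of a lattice of index $j\le M$ in $\Z^\ell$, then
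\[
 \frac1{N^\ell}\sum_{\mathbf y\in P\cap C}H\bigl(g(L_1\mathbf y)\Gamma,\dots,g(L_t\mathbf y)\Gamma\bigr)
 =\frac{\operatorname{vol}(P)}{jN^\ell}\int H\,d\mu+o(1).
\]
The probability measure $\mu$ depends only on the forms, the filtered nilmanifold, and $g(0)$. For fixed $M$ the error tends to $0$ uniformly as $A,N\to\infty$.
\item For all $M$ and $\varepsilon>0$ there is $\delta>0$ such that $|\E[fu_N]|\le\varepsilon$ whenever $|f|\le1$, $\|f\|_U\le\delta$, and $u_N$ is as in \eqref{eq:virtual}.
\item For $f,f'\colon[N]\to[0,1]$ we have $|\Lambda(f)-\Lambda(f')|=O_k(\|f-f'\|_U+1/N)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorems 1.2 and 1.11]{GT}. Both systems of forms are translation invariant, so they satisfy the flag condition required in the corrected version of that paper. Part (d) is the generalized von Neumann inequality. Part (c) for ordinary nilsequences is the converse of the inverse theorem \cite[Appendix G]{GTZ}. The virtual case follows by approximating $F$ uniformly by a trigonometric polynomial in its last two variables, since $\|\cdot\|_U$ is invariant under multiplication by linear phases.

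\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:derivative} it is enough to show that $\Phi_{[N]}(\lambda)$ converges for each $\lambda$. Fix $\varepsilon\in(0,1/2)$. Let $A(\cdot)$ grow sufficiently fast in terms of $k$ and $\varepsilon$, and let $N$ be sufficiently large in terms of the resulting $M_0$. Decompose a minimizer $f$ on $[N]$ as in (a). Taking the real part of $F$ and truncating it, we may assume that $F$ takes values in $[0,1]$.

We first compare $f$ with $u_N$. Removing $f_2$ changes $\Lambda$ by $O_k(\varepsilon)$ by (d), and removing $f_1$ then changes it by at most $k\,\E|f_1|\le k\varepsilon$. For the entropy, put $h_\varepsilon(t):=h(t+\varepsilon)$, which is within $O(\varepsilon\log(1/\varepsilon))$ of $h$ on $[0,1]$. By convexity,
\[
 \E\,h_\varepsilon(f)\ \ge\ \E\,h_\varepsilon(u_N)+\E\bigl[(f_1+f_2)\log(u_N+\varepsilon)\bigr].
\]
The function $\log(u_N+\varepsilon)$ is bounded in absolute value by $\log(1/\varepsilon)$, and it is a virtual nilsequence of complexity $O_{M,\varepsilon}(1)$. By (c) the last term is $O(\varepsilon\log(1/\varepsilon))$. Hence
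\begin{equation}\label{eq:nil-cost}
 \cF_\lambda(u_N)\le\Phi_{[N]}(\lambda)+O_{k,\lambda}\bigl(\varepsilon\log(1/\varepsilon)\bigr).
\end{equation}

Now let $N'\ge N$, and define $u_{N'}$ on $[N']$ by \eqref{eq:virtual} with the same $F$, $g$, and $r$. The sequence $g$ is $(A(M),N')$-irrational. Split the sum defining $\Lambda(u_{N'})$ according to the class of $(x,d)$ modulo $r$ and the position of $(x,d)/N'$ in a fine square grid, whose mesh depends only on $k$, $M$, and $\varepsilon$. On each piece we freeze the last two arguments of $F$ and apply (b), with a complexity bound depending only on $k$ and $M$. This shows that $\Lambda(u_{N'})$ is within $\varepsilon$ of a number that does not depend on $N'$. The same argument with the single form $x$ applies to $\E\,h_\varepsilon(u_{N'})$. Comparing with the case $N'=N$ and using \eqref{eq:nil-cost}, we obtain
\[
 \Phi_{[N']}(\lambda)\le\cF_\lambda(u_{N'})\le\Phi_{[N]}(\lambda)+O_{k,\lambda}\bigl(\varepsilon\log(1/\varepsilon)\bigr)
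\]
for all large $N$ and all $N'\ge N$. As $\varepsilon$ was arbitrary, the upper and lower limits of $\Phi_{[N]}(\lambda)$ agree.
\end{proof}

\section{A barrier around the constants}\label{sec:barrier}

In this section we prove two local forms of the inequality $\Lambda(f)\ge(\E f)^k$. From each we deduce a range of distances from the constants that contains no minimizer.

\subsection{Groups}

The first is the arithmetic counterpart of \cite[Lemma 3.1]{Chin}.

\begin{lemma}\label{lem:cubic}
If $X$ is $\Z_N$ or $\F_q^n$ and $f\colon X\to[0,1]$, then $\Lambda(f)\ge(\E f)^k-2^k\sigma(f)^3$.
\end{lemma}

\begin{proof}
Write $f=\E f+v$, and let $v_i:=v(x+id)$ for a uniformly random $(x,d)\in X^2$. The $v_i$ are pairwise independent and centered, and $|v_i|\le1$. In the expansion of $\Lambda(f)$, the terms with one or two factors $v_i$ vanish. A term with three or more factors is at most
\[
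 \E|v_iv_jv_l|\le(\E v_i^2)^{1/2}\bigl(\E[v_j^2v_l^2]\bigr)^{1/2}=\sigma(f)^3
\]
in absolute value.
\end{proof}

Let $\Phi_0(\lambda):=\min_{t\ge0}\{h(t)+\lambda t^k\}$, and let $\rho=\rho(\lambda)$ be the minimizing value of $t$. Then
\begin{equation}\label{eq:rho}
 \log(1/\rho)=k\lambda\rho^{k-1},\qquad \psi(\rho)=1-\Phi_0(\lambda),\qquad 1+\phi_0'(c)=\rho(c^{k-1}/a).
\end{equation}

\begin{corollary}\label{cor:group-gap}
On $\Z_N$ or $\F_q^n$, every nonconstant minimizer $f$ of $\cF_\lambda$ satisfies
\[
 \sigma(f)\ge\frac1{2^{k+1}\lambda}
 \qquad\text{and}\qquad
 \E f-\rho\ge\gamma(\lambda):=\frac1{3\cdot4^{k+1}\lambda^2\psi'(\rho)}.
\]
\end{corollary}

\begin{proof}
Put $\sigma:=\sigma(f)>0$. By \eqref{eq:convex} and Lemma~\ref{lem:cubic},
\[
 \Phi_0(\lambda)\ge\cF_\lambda(f)\ge\Phi_0(\lambda)+\tfrac12\sigma^2-2^k\lambda\sigma^3,
\]
which gives the first bound. By \eqref{eq:master}, \eqref{eq:convex}, and \eqref{eq:rho} we have $\psi(\E f)\ge\psi(\rho)+\sigma^2/3$. The second bound now follows from the concavity of $\psi$.
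\end{proof}

\subsection{The integers}

In this subsection $k$ is sufficiently large, $N$ is sufficiently large in terms of $k$, and implied constants are absolute. We put
\[
 \kappa:=\frac1{k\log^2k},\qquad D:=\frac N{3k},\qquad
 \cD:=\bigl\{d\in\Z\cap[D,2D]:\gcd(d,k!)=1\bigr\}.
\]
By Mertens' theorem, $|\cD|=\Omega(D/\log k)$.

We will use Montgomery's maximal large sieve \cite{Montgomery}: if the points of $\Xi\subseteq\T$ are at mutual distance at least $1/N$, then for every $v\colon[N]\to\CC$,
\begin{equation}\label{eq:sieve}
 \sum_{\xi\in\Xi}\ \max_{M\le N}\Bigl|\sum_{y\le M}v(y)e(\xi y)\Bigr|^2=O\Bigl(N\sum_{y\le N}|v(y)|^2\Bigr).
\end{equation}
The reason for restricting to differences in $\cD$ is that the corresponding frequencies do not cluster.

\begin{lemma}\label{lem:spacing}
For every $\xi\in\T$ there are at most $88D/k$ pairs $(j,d)$ with $d\in\cD$, $1\le j<d$, and $\|\xi-j/d\|\le1/N$.
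\end{lemma}

\begin{proof}
Each $d$ occurs in at most one such pair, and it then satisfies $\|d\xi\|\le d/N<1/k$. Let $r$ be the least positive integer with $\theta:=\|r\xi\|\le2/k$. By Dirichlet's theorem $r\le k/2$. Write $\xi=(b\pm\theta)/r$ with $b\in\Z$. The minimality of $r$ gives $\gcd(b,r)=1$.

Suppose first that $\theta<1/(4D)$. We claim that there are no pairs. If $r=1$, then
\[
 \|\xi-j/d\|>\frac1{2D}-\frac1{4D}>\frac1N.
\]
If $r\ge2$, then every $d\in\cD$ is coprime to $r$, and so
\[
 \|d\xi\|\ge\frac{1-2D\theta}r>\frac1{2r}\ge\frac1k.
\]

Suppose instead that $\theta\ge1/(4D)$. By the minimality of $r$, any two distinct values of $d$ that occur differ by at least $r$. So the sets $\{d,\dots,d+r-1\}$ are disjoint subsets of $[1,3D]$. Each of their elements $y$ satisfies
\[
 \|y\theta\|=\|yr\xi\|\le r\|d\xi\|+r\theta\le3r/k.
\]
Sorting by the integer nearest to $y\theta$, we see that the number of integers $y\in[1,3D]$ with this property is at most
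\[
 (3D\theta+2)\Bigl(\frac{6r}{k\theta}+1\Bigr)\le11D\theta\cdot\frac{8r}{k\theta}=\frac{88Dr}k.
\]
Dividing by $r$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:local}
If $f\colon[N]\to[0,1]$ satisfies $m:=\E f\ge1/2$ and $\Exc(f)\le\kappa$, then
\[
 \Lambda(f)\ge k^{-3}m^k.
\]
\end{proposition}

\begin{proof}
Write $f=m(1+v)$. Then $\E v=0$ and $|v|\le1$, and \eqref{eq:convex} gives $\|v\|_2^2\le8\kappa$. Put $U(t):=\sum_{y\le t}v(y)$. Reflecting $[N]$ preserves $\Lambda(f)$ and replaces $U(t)$ by $-U(N-t)$. So we may assume that $U(t)\ge0$ for at least half of the integers $t\in[N/3,2N/3]$.

Choose $d$ uniformly from $\cD$, and then $x$ uniformly from $[d]$. For fixed $d$, the $d$ possible progressions $\{x,x+d,\dots,x+(k-1)d\}$ partition $[kd]$. Define
\[
 S:=\sum_{i<k}v(x+id),\qquad \bar S:=\E[S\mid d]=\frac{U(kd)}d,\qquad T:=\sum_{i<k}v(x+id)^2.
\]
We estimate $\bar S$, $S-\bar S$, and $T$ in turn.

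Cut $[D,2D]$ into half-open intervals of length $k!$, ignoring a remainder. They all contain the same number of elements of $\cD$. Their dilates by $k$ tile $[N/3,2N/3]$ up to a negligible remainder, and at least $2/5$ of these dilates contain an integer $t$ with $U(t)\ge0$. For $d$ in a corresponding interval we have $U(kd)\ge-k\cdot k!\ge-d$. Hence
\begin{equation}\label{eq:Sbar}
 \Pr(\bar S\ge-1)\ge1/3.
\end{equation}

Next, Parseval's identity modulo $d$ gives
\[
 \E\bigl[(S-\bar S)^2\mid d\bigr]=\frac1{d^2}\sum_{j=1}^{d-1}\Bigl|\sum_{y\le kd}v(y)e(jy/d)\Bigr|^2.
\]
By Lemma~\ref{lem:spacing} and greedy coloring, the pairs $(j,d)$ can be split into $O(D/k)$ classes, in each of which the fractions $j/d$ are at mutual distance at least $1/N$. Applying \eqref{eq:sieve} to each class, and recalling that $N=3kD$, we find
\begin{equation}\label{eq:variance}
 \E(S-\bar S)^2=O\Bigl(\frac1{|\cD|D^2}\cdot\frac Dk\cdot N^2\|v\|_2^2\Bigr)
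 =O(\kappa k\log k)=O\Bigl(\frac1{\log k}\Bigr).
\end{equation}

Finally, $\E T\le(N/D)\|v\|_2^2=O(1/\log^2k)$. Combining this with \eqref{eq:Sbar}, \eqref{eq:variance}, and Markov's inequality, we see that $S\ge-2$ and $T\le1/4$ hold together with probability at least $1/4$. On this event $|v|\le1/2$ along the progression. As $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we then have
\[
 \prod_{i<k}f(x+id)\ge m^ke^{S-T}\ge e^{-3}m^k.
\]
Each pair $(x,d)$ has probability at most $1/(|\cD|D)$. So the event contains at least $|\cD|D/4=\Omega(N^2/(k^2\log k))$ pairs, and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that $\Phi_{[N]}(\lambda)\le k^{-1/25}$. Then every minimizer $f$ of $\cF_\lambda$ on $[N]$ satisfies
\[
 \E f\ge1-k^{-1/60}\qquad\text{and}\qquad\Exc(f)\notin(\kappa/2,\kappa].
\]
\end{corollary}

\begin{proof}
Put $m:=\E f$. The first claim follows from $\frac12(1-m)^2\le h(m)\le\Ent(f)\le k^{-1/25}$.

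Suppose that $\Exc(f)\le\kappa$, and let $m':=k^{-3/k}m$. By Proposition~\ref{prop:local}, the constant function $m'$ satisfies $\Lambda(m')\le(m')^k\le\Lambda(f)$. Since $f$ is a minimizer, it follows that $\Ent(f)\le h(m')$. Therefore
\[
 \Exc(f)\le h(m')-h(m)\le(m-m')\log\frac1{m'}
 =O\Bigl(\frac{\log k}k\cdot k^{-1/60}\Bigr),
\]
which is at most $\kappa/2$.
\end{proof}

\section{A dense competitor and a corner}\label{sec:corner}

We now force the minimizers across these barriers.

\subsection{A dense set with few progressions}

The following proposition supplies the hypothesis of Corollary~\ref{cor:gap} for exponentially large $\lambda$.

\begin{proposition}\label{prop:dense}
If $k$ is sufficiently large and $N$ is sufficiently large in terms of $k$, then $\Phi_{[N]}(\lambda)\le k^{-1/25}$ for all $\lambda\le2^k$.
\end{proposition}

We build the competitor on a torus. The first step deletes a small part of the circle so that, after a fixed dilation, no remaining progression wraps around.

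\begin{lemma}\label{lem:straighten}
Let $Q\ge2$ be an integer with $2Q^4\le k$. There is a closed set $B\subseteq\T$ of measure at most $4/Q$, containing all $x$ with $Q!x=0$, which has the following property. If $x+i\alpha\notin B$ for $0\le i<k$, then the numbers $\{Q!(x+i\alpha)\}$, $0\le i<k$, form a real arithmetic progression with difference $\pm\|Q!\alpha\|$.
\end{lemma}

\begin{proof}
Let
\[
 B:=\bigl\{x:\|x\|\le Q^{-1}\bigr\}\cup\bigcup_{j=2}^Q\bigl\{x:\|j!\,x\|\le Q^{-2}\bigr\}.
\]
We use the following observation repeatedly. Suppose that $\|\beta\|\le s$ and that $\|y+i\beta\|>s$ for $0\le i<\ell$. A step of length at most $s$ from a point of $(s,1-s)$ stays in $(0,1)$. So the numbers $\{y+i\beta\}$ form a real progression with difference $\pm\|\beta\|$, and in particular $\|\beta\|\le1/(\ell-1)$.

By Dirichlet's theorem there are $1\le r\le Q$ and a real $\theta$ with $r\alpha=\theta$ in $\T$ and $|\theta|\le1/Q$. We claim that
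\[
 |j!\,\theta|\le2Q/k\qquad(1\le j\le Q).
\]
The progression $x+ir\alpha$ with $0\le ir<k$ has at least $k/Q$ terms and avoids $B$. So the observation with $s=Q^{-1}$ gives the case $j=1$. If the claim holds for $j-1$, then $|j!\,\theta|\le2Q^2/k\le Q^{-2}$. The observation with $s=Q^{-2}$, applied to $j!(x+ir\alpha)$, then gives the claim for $j$.

Since $r$ divides $Q!$, we conclude that $\|Q!\alpha\|\le|Q!\theta|/r\le Q^{-2}$. One more application of the observation, now to the whole progression $Q!(x+i\alpha)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Put $b:=\lfloor k^{1/20}\rfloor$, $Q:=b^3$, and $L:=\lceil k/b\rceil$, and take $B$ from Lemma~\ref{lem:straighten}. On the torus $\T^{b^2}$ define
\[
 R(x):=\sum_{l=1}^{b^2}\{Q!\,x_l\}^2\in[0,b^2].
\]
For $0\le j\le L$ let $s_j:=b^22^{-j}$. For $0\le j<L$ let $S_j$ be a translate of $[0,s_j]+\frac{ks_j}{20}\Z$. By averaging, we may choose the translate so that $R^{-1}(S_j)$ has measure at most $20/k$. Let
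\[
 \Omega:=\bigl\{x\in\T^{b^2}:x_l\notin B\text{ for all }l,\ R(x)\notin S_j\text{ for all }j<L\bigr\}.
\]
This set is open, because $R$ is continuous at every point with no coordinate in $B$. Its complement has measure at most $4b^2/Q+20L/k\le25/b$.

Suppose that $x+i\alpha\in\Omega$ for $0\le i<k$. By Lemma~\ref{lem:straighten}, on this range $P(i):=R(x+i\alpha)$ is a polynomial of degree at most two, whose coefficient of $i^2$ is $\sum_l\|Q!\alpha_l\|^2$. Let $s\le s_0$ be the largest absolute value of the $k-1$ increments $P(i+1)-P(i)$. Consecutive increments differ by twice this coefficient, so
\begin{equation}\label{eq:curvature}
 \sum_l\|Q!\alpha_l\|^2\le s.
\end{equation}
The increments are affine in $i$, so the maximum $s$ is attained at one end. At least $(k-1)/4$ consecutive increments at that end have the same sign and absolute value at least $s/2$. Hence $\max P-\min P\ge ks/10$.

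We claim that $s\le s_L$. Otherwise $s_j/2<s\le s_j$ for some $j<L$. The sequence $P$ avoids $S_j$ and moves by at most $s_j$ in each step, so it stays in one component of $\R\setminus S_j$. This gives $\max P-\min P<ks_j/20<ks/10$, a contradiction. By \eqref{eq:curvature}, it follows that $\alpha$ lies in the closed set
\[
 C:=\bigl\{\alpha\in\T^{b^2}:\|Q!\alpha_l\|\le b2^{-L/2}\text{ for all }l\bigr\},
\]
whose measure is $(2b\,2^{-L/2})^{b^2}\le2^{-kb/4}<e^{-k}$.

Fix $\xi\in\T^{b^2}$ whose multiples are equidistributed, and let $f$ be the indicator of $\{y\in[N]:y\xi\in\Omega\}$. Since $\Omega$ is open, $\Ent(f)=1-\E f\le26/b$ for large $N$. Every progression in the support of $f$ has a difference $d$ with $d\xi\in C$. Since $C$ is closed, there are at most $e^{-k}N$ such $d\in[N]$ for large $N$, and so $\Lambda(f)\le e^{-k}$. Thus $\cF_\lambda(f)\le26/b+(2/e)^k\le k^{-1/25}$.
\end{proof}

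\subsection{The corner over the integers}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $\mathcal R$ be the dense set of $c\in(0,2)$ at which $\phi$ is differentiable. For $c\in\mathcal R$, let $f_N$ minimize $\cF_\lambda$ on $[N]$, where $\lambda=c^{k-1}$. By Lemma~\ref{lem:derivative} and \eqref{eq:master}, the limit $J(c):=\lim_N\Exc(f_N)$ exists and satisfies
\begin{equation}\label{eq:J}
 \psi\bigl(1+\phi'(c)\bigr)=1+\frac{\phi(c)}c+\frac{k-1}k\,J(c).
\end{equation}
Proposition~\ref{prop:dense} and Corollary~\ref{cor:gap} give
\begin{equation}\label{eq:forbidden}
 1-k^{-1/60}\le1+\phi'(c)\le1\qquad\text{and}\qquad J(c)\notin(\kappa/2,\kappa).
\end{equation}

We next check that $J$ takes values on both sides of the forbidden interval. If $c\le1-k^{-1/100}$, then $\Exc(f_N)\le\Phi_{[N]}(\lambda)\le\lambda\le\kappa/2$. Now let $c\ge1+k^{-1/100}$, and suppose that $\Exc(f_N)\le\kappa$ for some large $N$. Proposition~\ref{prop:local} then gives
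\[
 \Phi_{[N]}(\lambda)\ge\lambda\Lambda(f_N)\ge(1+k^{-1/100})^{k-1}k^{-3}(1-k^{-1/60})^k>1,
\]
which is impossible. So $J(c)\ge\kappa$ in this range. It follows that
\[
 c_k:=\sup\bigl\{c\in\mathcal R:J(c)\le\kappa/2\bigr\}
\]
satisfies $|c_k-1|\le k^{-1/100}$.

There are points $c\le c_k$ of $\mathcal R$ arbitrarily close to $c_k$ with $J(c)\le\kappa/2$. By \eqref{eq:forbidden}, every point $c>c_k$ of $\mathcal R$ has $J(c)\ge\kappa$. Put $m_\pm:=1+\phi'_\pm(c_k)$. Passing to the limit in \eqref{eq:J} from each side, using Lemma~\ref{lem:derivative}(i), we get
\[
 \psi(m_+)-\psi(m_-)\ge\frac{k-1}k\cdot\frac\kappa2\ge\frac\kappa3.
\]
Both $m_+$ and $m_-$ lie in $[1-k^{-1/60},1]$, where $0<\psi'\le1/3$. Hence $m_+-m_-\ge\kappa$.
\end{proof}

\subsection{The threshold in groups}

In a group the barrier exists for every $\lambda$, so a much weaker competitor suffices.

\begin{lemma}\label{lem:w}
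There is $\theta=\theta(k)\in(0,1)$ such that on each group $\Z_N$ or $\F_q^n$ with $n\ge1$ there is a function $w$ with $0\le w\le2$, $\E w=1$, and $\Lambda(w)\le\theta$.
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial character and put $v:=-\sum_{1\le|r|<k}\chi^r$. This function is real and $|v|\le2k$. It has mean zero, because $\chi$ has order at least $k$. For $0\le i<j<l<k$, expand the average of $v(x+id)v(x+jd)v(x+ld)$ into characters. Every term equals $0$ or $-1$, and the term with exponents $(l-j,\,i-l,\,j-i)$ equals $-1$. By pairwise independence, $\Lambda(1+\tau v)\le1-\tau^3+O_k(\tau^4)$ for $0<\tau\le1$. Take $w=1+\tau v$ with $\tau$ small in terms of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Put $G:=\phi-\phi_0\ge0$, and write $\lambda=c^{k-1}/a$. Every minimizer has $\sigma(f)\le1/2$, so Corollary~\ref{cor:group-gap} shows that $G(c)=0$ when $\lambda<2^{-k}$.

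Next let $s:=\theta^{-1/k}>1$ and $f:=s\rho w$, with $w$ from Lemma~\ref{lem:w}. Then $\Lambda(f)\le\rho^k$ and
\[
 h(\rho)-\Ent(f)\ge s\rho\bigl(1-\log(2s\rho)\bigr)-\rho(1-\log\rho).
\]
The right side does not depend on $X$, and it is positive when $\rho$ is small. Since $\rho\to0$ as $\lambda\to\infty$, we have $G(c)>0$ for large $c$.

If $G(c)>0$, then the minimizers on $X$ are nonconstant for all large $X$ in our sequence. If moreover $\phi$ is differentiable at $c$, then Lemma~\ref{lem:derivative}, \eqref{eq:rho}, and Corollary~\ref{cor:group-gap} give $G'(c)\ge\gamma(\lambda)$. As $G$ is locally Lipschitz, it is increasing on every component of $\{G>0\}$. So this set is a half-line $(c_*,\infty)$, with $c_*>0$. Integrating the bound on $G'$ and using the continuity of $\gamma$, we get
\[
 G'_+(c_*)\ge\gamma(c_*^{k-1}/a)>0=G'_-(c_*).\qedhere
\]
\end{proof}

\section{Infinitely many transitions in vector spaces}\label{sec:cascade}

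In this section $k=3$ and $q$ is an odd prime. We write $\Phi_n:=\Phi_{\F_q^n}$ and $\Phi:=\inf_n\Phi_n$. For $n=0$ this agrees with the earlier definition of $\Phi_0$.

\subsection{The dimension of a minimizer}

We first repeat the comparison of Section~\ref{sec:barrier}, with the constants replaced by the functions on a quotient space.

\begin{lemma}\label{lem:dimension}
If $n\ge4\lambda^2$, then $\Phi_n(\lambda)=\Phi(\lambda)$.
\end{lemma}

\begin{proof}
Let $f$ be a minimizer in any dimension, and recall that $\Lambda(f)=\sum_\xi\hat f(\xi)^2\hat f(-2\xi)$. Let $V$ be the span of the frequencies with $|\hat f(\xi)|\ge1/(2\lambda)$. By Parseval's identity, $\dim V\le4\lambda^2$. Let $g$ be obtained by averaging $f$ over the cosets of $V^\perp$, so that $\hat g=\hat f\,\mathbf 1_V$. Since $\xi\in V$ exactly when $-2\xi\in V$,
\[
 |\Lambda(f)-\Lambda(g)|\le\frac1{2\lambda}\|f-g\|_2^2.
\]
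Applying \eqref{eq:convex} on each coset gives $\Ent(f)\ge\Ent(g)+\frac12\|f-g\|_2^2$. Hence
\[
 \cF_\lambda(f)\ge\cF_\lambda(g)\ge\Phi_{\dim V}(\lambda)\ge\Phi_n(\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unbounded}
For every $n$ there are arbitrarily large $\lambda$ with $\Phi(\lambda)<\Phi_n(\lambda)$.
\end{lemma}

\begin{proof}
The terms with $d=0$ give $\Lambda(f)\ge q^{-n}\E f^3$ on $\F_q^n$. So by \eqref{eq:rho},
\[
 1-\Phi_n(\lambda)\le1-\Phi_0(q^{-n}\lambda)=\lambda^{-1/2+o(1)}\qquad(\lambda\to\infty).
\]
On the other hand, take $w$ on $\F_q$ from Lemma~\ref{lem:w}, and let $f(x):=\prod_{l\le j}(w(x_l)/2)$ on $\F_q^j$. Then $f\le1$, so $1-\Ent(f)\ge\E f=2^{-j}$. Also $\Lambda(f)\le(\theta/8)^j$. At $\lambda=\frac12(4/\theta)^j$ we obtain
\[
 1-\Phi(\lambda)\ge2^{-j-1}=\lambda^{-\beta+o(1)},\qquad \beta:=\frac{\log2}{\log(4/\theta)}<\frac12.
\]
The lemma follows on taking $j$ large.
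\end{proof}

\subsection{Analyticity keeps the dimension fixed}

We use two classical results. Ax's theorem \cite[Theorem 3]{Ax} says that if $s\ge1$ and $z_1,\dots,z_s\in t\,\CC[[t]]$ are linearly independent over $\mathbb Q$, then the field $\CC(z_1,\dots,z_s,e^{z_1},\dots,e^{z_s})$ has transcendence degree at least $s+1$ over $\CC$. The curve selection lemma \cite{Loj} says that if $z$ lies in the closure of a semianalytic set $Z$, then there is a real analytic curve, defined near $t=0$, which passes through $z$ at $t=0$ and lies in $Z$ for small $t>0$.

\begin{lemma}\label{lem:ax}
Let $\lambda,u_1,\dots,u_M$ be holomorphic germs at $0$ such that every $u_j$ belongs to $\CC[\lambda,e^{u_1},\dots,e^{u_M}]$. Call $i$ and $j$ equivalent if $u_i-u_j$ is constant. If $\sum_j\omega_je^{u_j}=0$ for some constants $\omega_j$, then the sum over each equivalence class vanishes.
\end{lemma}

\begin{proof}
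Let $z_1,\dots,z_s$ be a basis of the free abelian group generated by the germs $u_j-u_j(0)$. If $s=0$ there is only one class, so assume that $s\ge1$. Each $e^{u_j}$ is a nonzero constant times a Laurent monomial in $e^{z_1},\dots,e^{z_s}$, and two indices give the same monomial exactly when they are equivalent. By hypothesis, every $z_i$ lies in $\CC(\lambda,e^{z_1},\dots,e^{z_s})$. By Ax's theorem this field has transcendence degree at least $s+1$, so its $s+1$ generators are algebraically independent. Distinct monomials in the $e^{z_i}$ are therefore linearly independent.
\end{proof}

\begin{proposition}\label{prop:continuation}
Suppose that $\Phi$ is analytic near $\lambda_1>0$ and that $\Phi_n=\Phi$ on an interval $(\lambda_1-\varepsilon,\lambda_1)$. Then $\Phi_n=\Phi$ on a neighborhood of $\lambda_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dimension} there is $n'$ with $\Phi_{n'}=\Phi$ near $\lambda_1$. For $\nu\in\{n,n'\}$, let $Z_\nu$ be the set of pairs $(f,\lambda)$ with $f\colon\F_q^\nu\to(0,\infty)$ and $\lambda$ near $\lambda_1$ such that
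\begin{equation}\label{eq:optimal}
 \cF_\lambda(f)=\Phi(\lambda).
\end{equation}
This is a real analytic set. For each of its points, $f$ is a minimizer and so satisfies \eqref{eq:EL}. Moreover $\cF_{\lambda'}(f)\ge\Phi(\lambda')$ for all $\lambda'$, so $\Lambda(f)=\Phi'(\lambda)$. By \eqref{eq:mean},
\begin{equation}\label{eq:same-mean}
 \E f=1-\Phi(\lambda)-2\lambda\Phi'(\lambda).
\end{equation}

By Lemma~\ref{lem:dilation}, the minimizers stay in a compact set of positive functions. So each of the sets $Z_n\cap\{\lambda<\lambda_1\}$ and $Z_{n'}\cap\{\lambda>\lambda_1\}$ has a closure point with $\lambda=\lambda_1$ and $f>0$. We apply the curve selection lemma at these two points. After an analytic change of parameter, and after replacing each parameter by a suitable power, the two curves take the form
\[
 (f_t,\ \lambda_1-t^r)\in Z_n,\qquad(g_t,\ \lambda_1+t^r)\in Z_{n'}\qquad(t>0\text{ small}),
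\]
with the same integer $r\ge1$. The functions $f_t(x)$ and $g_t(y)$ are positive at $t=0$, so they and their logarithms extend holomorphically to a disc around $0$. The identities \eqref{eq:EL}, \eqref{eq:optimal}, and \eqref{eq:same-mean} persist on this disc.

Choose $\zeta\in\CC$ with $\zeta^r=-1$, and put $\tilde f_t:=f_{\zeta t}$. Then $\tilde f_t$ and $g_t$ satisfy the three identities with the same parameter $\lambda(t)=\lambda_1+t^r$. In particular, \eqref{eq:same-mean} gives
\[
 q^{-n}\sum_x\tilde f_t(x)-q^{-n'}\sum_yg_t(y)=0.
\]
By \eqref{eq:EL}, Lemma~\ref{lem:ax} applies to the germs $\log\tilde f_t(x)$ and $\log g_t(y)$ taken together. A class containing only indices $x$ would have a positive sum at $t=0$. So every $x$ is equivalent to some $y$, and then
\[
 \tilde f_t(x)=\frac{f_0(x)}{g_0(y)}\,g_t(y).
\]
Thus for small $t\ge0$ the function $\tilde f_t$ is real and positive on $\F_q^n$, and its holomorphic logarithm is the real one. By \eqref{eq:optimal} it has cost $\Phi(\lambda_1+t^r)$. Hence $\Phi_n=\Phi$ at $\lambda_1$ and just to its right.
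\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Suppose not. By \eqref{eq:reduction}, $\Phi$ is then analytic on some half-line $(\lambda_0,\infty)$ with $\lambda_0>0$. By Lemma~\ref{lem:dimension} there is $n$ with $\Phi_n=\Phi$ on $(\lambda_0,\lambda_0+1)$. Let $\lambda_1$ be the supremum of all $\lambda$ such that $\Phi_n=\Phi$ on $(\lambda_0,\lambda)$. Lemma~\ref{lem:unbounded} shows that $\lambda_1$ is finite, and Proposition~\ref{prop:continuation} then contradicts the definition of $\lambda_1$.
\end{proof}

\end{document}
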